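\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\db}{\bar\partial}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\bv}{bv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Monopoles on hyperbolic three-manifolds and holomorphic curves}
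\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C07, 81T13, 30F40}

\begin{abstract}
An $SU(2)$ monopole of any real mass on a convex cocompact hyperbolic
three-manifold gives rise to a holomorphic curve in a projective Hilbert
space, and we prove that the curve determines the monopole. In particular
a monopole on a hyperbolic handlebody is determined by its abelian
connection at infinity. Both facts come from a theorem about monopoles of
possibly infinite charge on hyperbolic space.
\end{abstract}
\maketitle

\section{Introduction}
A monopole on hyperbolic space $\bbH^3$ can be recovered from an abelian
connection on the sphere at infinity. In this paper we carry this fact,
and the holomorphic sphere behind it, over to hyperbolic three-manifolds.
A monopole on $\bbH^3/\Gamma$ lifts to $\bbH^3$. There its charge is in
general infinite, and it has a boundary value only off the limit set of
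$\Gamma$. We therefore work on $\bbH^3$ with a class of solutions that
contains these lifts.

Let $(A,\Phi)$ be a smooth solution of the Bogomolny equation
\[ d_A\Phi=*F_A \]
on an $SU(2)$ bundle $E$ over $\bbH^3$, and write $|\Phi|$ for the
operator norm. We use upper half-space coordinates $(z,x)$, with
$z\in\bbC$ and $x>0$. We say that the solution has \emph{mass $m>0$ along}
an open set $\Omega\subset S^2_\infty$ if the following holds near each
point of $\Omega$, placed at the origin. In some $C^1$ gauge the Euclidean
components of $A$ are continuous up to $x=0$, the restriction of $A$ to
$x=0$ is diagonal, and
\begin{equation}\label{eq:bc}
 i\Phi=\diag(m,-m)+O(x).
\end{equation}
The first eigenline is then a Hermitian line bundle $L\to\Omega$ with a
connection $A_\infty$. The condition holds whenever $|\Phi|\to m$ and
$|F_A|=O(x^{1+\epsilon})$, as one sees by integrating in a gauge with
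$A_x=0$ and then diagonalising the limit of $\Phi$.

\begin{defn}
Let $\Lambda\subset S^2_\infty$ be a closed set of measure zero. A
\emph{monopole of mass $m$ with limit set $\Lambda$} is a smooth solution
on $\bbH^3$ which satisfies $|\Phi|\le m$ and has mass $m$ along
$\Omega=S^2_\infty-\Lambda$.
\end{defn}

Nothing is assumed about the curvature near $\Lambda$. Now let
$M=\bbH^3/\Gamma$ be an oriented convex cocompact hyperbolic
three-manifold with non-empty conformal boundary
$\partial M=\Omega/\Gamma$. A monopole of mass $m$ on $M$ is a solution
whose lift has mass $m$ along $\Omega$. The limit set of $\Gamma$ has
measure zero \cite{Ahl}, and $|\Phi|\le m$ by the maximum principle, so
the definition applies to the lift.

Atiyah \cite{AtiMag} introduced monopoles on $\bbH^3$. Braam \cite{Bra}
constructed their moduli spaces on manifolds such as $M$, by viewing
monopoles of integral mass as circle-invariant instantons. Solid tori were
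treated in \cite{BH}, and existence for arbitrary mass is discussed in
\cite{SS}. Braam and Austin \cite{BA} used the discrete Nahm equations to
show that on $\bbH^3$ the connection $A_\infty$ determines a monopole with
$2m\in\bbZ$. This was extended to all real masses by Norbury \cite{Nor}
and by Murray, Norbury and Singer \cite{MNS}, who also showed that
$A_\infty$ is pulled back from projective space by a holomorphic sphere.
Those proofs recover the monopole from its spectral curve \cite{MSiSpe},
the set of geodesics along which the \emph{scattering equation}
\begin{equation}\label{eq:scat}
 (\nabla_r-i\Phi)s=0
\end{equation}
has a non-zero solution decaying at both ends. They depend on this curve
being compact and algebraic. For a monopole of infinite charge it is
neither.

\begin{thm}\label{th:curve}
A monopole of mass $m$ with limit set $\Lambda$ gives rise canonically to
a Hilbert space $\cH$ and a holomorphic map $q:\Omega\to\bbP(\cH)$, whose
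image spans a dense subspace, with the properties:

(i) the geodesic with ends $w,z\in\Omega$ lies on the spectral curve if
and only if $q(w)$ and $q(z)$ are orthogonal;

(ii) $(L,A_\infty)$ is the pull-back by $q$ of $\cO(1)$ with its standard
connection;

(iii) two monopoles with the same $m$ and $\Lambda$ are gauge equivalent
if their maps $q$ differ by a unitary isomorphism.
\end{thm}

A holomorphic curve in projective space is determined by its induced
metric \cite{Cal}, and this leads to the main application.

\begin{thm}\label{th:holo}
(i) If $\Omega$ is connected, a monopole of mass $m$ with limit set
$\Lambda$ is determined up to gauge by the restriction of $F_{A_\infty}$
to any non-empty open subset of $\Omega$.

(ii) For a monopole of mass $m$ on a convex cocompact manifold
$M=\bbH^3/\Gamma$, the map $q$ is equivariant for a unitary representation
of $\Gamma$ on $\cH$. The map and the representation determine the
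monopole up to gauge.

(iii) If $M$ is a handlebody, a monopole of mass $m$ on $M$ is determined
up to gauge by the connection $(L,A_\infty)$ on $\partial M$.
\end{thm}

An example in Section~\ref{sec:manifolds} shows that part (i) is false if
$\Lambda$ is allowed to have positive measure. When $\Omega$ is
disconnected, $q$ also records the angles between the images of different
components. We do not know whether $A_\infty$ determines these angles. Nor
do we treat manifolds whose ends carry different masses.

Scattering along the geodesics that leave a point $w\in\Omega$ defines a
holomorphic map $f_w:\Omega\to\bbP^1$. When $\Lambda$ is empty this is
Atiyah's rational map. It is shown in \cite{MNS} to be a projection of $q$
onto a line, and the problem of finding the line and its scale from $q$ is
left open there. We obtain $f_w$ by a finite recursion, and this is the
main step in Theorem~\ref{th:curve}.

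\begin{thm}\label{th:rat}
The mass $m$ and the map $q$ determine $f_w$ up to a constant factor of
modulus one. It is found by solving the discrete Nahm equations on
$\lceil 2m\rceil$ sites, with initial data given explicitly in terms of
$q$.
\end{thm}

The idea is to twist the Dirac operator so that one eigenline of $\Phi$
has trivial holonomy around the boundary. The zero modes then form a
finite chain of Hilbert spaces. The top space is a fractional Sobolev
space of sections of $L$, and its norm is given by $q$. The discrete Nahm
equations pass this information down the chain. At the bottom they have a
defect of rank one, which is $f_w$.

Several of the tools are adapted from earlier work. The kernel $\psi$
below is the two-point function of \cite{Nor}. We derive the Nahm
equations from zero modes as the ADHM equations are derived in
\cite{CG,DK}. The positivity we use goes back to the formula for the
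instanton propagator in \cite{CWS,CFTG}, and explicit Green's functions in
self-dual backgrounds appear in \cite{AtiGre}. Our vanishing theorem was
suggested by Putnam's theorem that a hyponormal operator with spectrum of
area zero is normal \cite{Put}.

Sections~\ref{sec:scat} and \ref{sec:modes} set up the scattering data and
the zero modes. Theorems~\ref{th:curve} and \ref{th:rat} are proved in
Section~\ref{sec:curve}, and Theorem~\ref{th:holo} in
Section~\ref{sec:manifolds}. The vanishing theorem and two regularity
lemmas are postponed to Sections~\ref{sec:vanishing} and
\ref{sec:infinity}.

\section{Scattering}\label{sec:scat}
Fix a monopole of mass $m$ with limit set $\Lambda$, and choose the
half-space model so that $\infty\in\Omega$. Write $X=(z,x)$, $Y=(w,y)$ and
$N=|X|^2=|z|^2+x^2$, and let $d$ be the hyperbolic distance from $X$ to
$Y$. Bounded sets are those bounded in the Euclidean metric. Near $\infty$
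we use the gauge of \eqref{eq:bc} at that point, with basis $e_+,e_-$.

\subsection{Holomorphic structure}
Put $\zeta=xe^{i\theta}$. The connection $\nabla=d_A+\Phi\,d\theta$ is
anti-self-dual on $\bbC\times\bbC^*\subset\bbR^4$. (This fixes the
orientation of $\bbH^3$. The other choice changes the sign of $\Phi$.) A
\emph{section of weight $\sigma\in\bbR$} is a section $u$ of $E$ over
$\bbH^3$, regarded as $e^{i\sigma\theta}u$. Multiplication by $\zeta$ or
$\bar\zeta$ multiplies by $x$ and raises or lowers the weight by one.
Integrals and $L^2$ norms use the measure $x\,dx\,d^2z$, and inner
products are linear in the first variable. Put
\[ D_1=\nabla_{\bar z},\qquad
 D_2=\nabla_{\bar\zeta}=\tfrac12\bigl(\nabla_x-(\sigma-i\Phi)/x\bigr),
 \qquad \db u=(D_1u,D_2u). \]
The operator $D_2$ raises the weight by one. The Bogomolny equation says
that $[D_1,D_2]=0$ and
\[ \Box:=D_1^*D_1+D_2^*D_2=D_1D_1^*+D_2D_2^*=\tfrac14\nabla^*\nabla . \]

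Let $H_\sigma$, or simply $H$, be the completion in the norm
$\|\nabla u\|$ of the smooth sections of weight $\sigma$ with compact
support in $\bbH^3$. Hardy's inequality gives
$\|u/|X|\|\le\|\nabla u\|$. Let $\rho_R$ be a smooth function of $N/R^2$,
equal to $1$ for $|X|\le R$ and to $0$ for $|X|\ge2R$, and put
$\rho_R'=d\rho_R/dN$. Then
\begin{equation}\label{eq:flux}
 -\int\rho_R'N^{-1}=\pi/2 .
\end{equation}
We say that $u$ is \emph{locally in $H$} if $\rho_Ru\in H$ for all $R$. We
write $u=O_2(|X|^c)$ if the root mean square of $u$ over $R<|X|<2R$ is
$O(R^c)$ as $R\to\infty$, and use $o_2$ in the same way.

\subsection{The two-point function}
Let $P(X,Y):E_Y\to E_X$ be $e^{-md}$ times transport by \eqref{eq:scat}
along the geodesic from $Y$ to $X$. Then $P(X,Y)^*=P(Y,X)$, and $|P|\le1$
because $|\Phi|\le m$.

Consider a geodesic segment, finite or infinite, in a Euclidean half-ball
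of small radius $\delta$ about a point of $\Omega$. By \eqref{eq:bc} the
coefficient matrix of \eqref{eq:scat} differs there from $\diag(m,-m)$ by
a term of $L^1$ norm $O(\delta)$. By Levinson's theorem
\cite[Ch.~3, \S8]{CL} there is a basis of solutions
\begin{equation}\label{eq:lev}
 e^{\pm mr}s_\pm(r),\qquad s_\pm=e_\pm+O(\delta),
\end{equation}
where $e_\pm$ is the local basis, and $s_\pm$ tends to a multiple of
$e_\pm$ at any infinite end of the segment. After an inversion this
applies to whole vertical lines with $|z|\ge R_0$, for some $R_0$.

It follows that $P(X,Y)$ extends continuously to
$X,Y\in\bbH^3\cup\Omega$ away from the diagonal of $\Omega$, and that
$P(z,Y)$ takes values in $L_z$ for $z\in\Omega$. Define
\[ \psi(z,w)=P(z,w):L_w\to L_z,\qquad \psi(z,z)=1 . \]
By \eqref{eq:lev} this is continuous on $\Omega\times\Omega$. It satisfies
$\psi(z,w)^*=\psi(w,z)$, and it vanishes exactly on the spectral curve.

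The weight zero solutions of $\db t=0$ are the holomorphic sections of a
rank two bundle $\cE$ over the $z$-plane. For such a solution put
\[ \lambda(t)=\lim_{x\to0}x^mt\in L_z\quad(z\in\Omega),\qquad
 \mu(t)=\lim_{x\to\infty}x^{-m}t\in\bbC e_- . \]
These limits are locally uniform in $z$, so the equation
$\nabla_{\bar z}t=0$ passes to them in the sense of distributions. Hence
$\lambda:\cE\to L$ and $\mu:\cE\to\bbC e_-$ are holomorphic surjections.
The section
\[ s=x^{-m}P(X,\infty)e_+ \]
satisfies $s\wedge t=e_+\wedge\mu(t)$ for all $t$. So it is holomorphic,
and it spans the kernel of $\mu$. Thus
\[ \psi_\infty(z):=\psi(z,\infty)e_+=\lambda(s) \]
is holomorphic. Any point of $\Omega$ may be placed at $\infty$, so
$\psi(z,w)$ is holomorphic in $z$ and antiholomorphic in $w$.

\subsection{The scattering map}
Choose a holomorphic section $t$ of $\cE$ over $\bbC$ with $\mu(t)=e_-$,
and put
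\[ b=\lambda(t),\qquad f=b/\psi_\infty . \]
The function $f$ is holomorphic for $|z|\ge R_0$. Adding an entire
multiple of $s$ to $t$, we arrange that $f=O(1/z)$, and this fixes $t$.
The map $f_\infty$ of the introduction is $[b:\psi_\infty]$. For
$|z|\ge R_0$ the solution $t-fs$ decays as $x\to0$, and \eqref{eq:lev}
gives
\begin{equation}\label{eq:frames}
\begin{aligned}
 (x^ms,\ x^{-m}(t-fs))&\to(e_+,e_-)
   &&\text{as $|z|\to\infty$, uniformly in $x$,}\\
 (x^ms,\ x^{-m}t)&\to(e_+,e_-)
   &&\text{as $x\to\infty$, uniformly for bounded $z$.}
\end{aligned}
\end{equation}
Primes will denote the objects attached to a second monopole with the same
$m$ and $\Lambda$.

\begin{prop}\label{th:KH}
Suppose that $L=L'$, $\psi_\infty=\psi'_\infty$ and $b=cb'$ with $c$ a
constant of modulus one. Then there is a unitary map $g:E\to E'$ of
constant determinant that carries $(A,\Phi)$ to $(A',\Phi')$ and induces
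the identity on $L$.
\end{prop}
\begin{proof}
Define $g$ by $gs=s'$ and $gt=ct'$. Then $\db g=0$ and $|\det g|=1$. By
\eqref{eq:frames} the Hilbert--Schmidt norm satisfies $|g|^2\to2$ as
$X\to\infty$. Since $|\Phi|\le m$, we have $|g|\le Cx^{-2m}$ on bounded
sets.

We also have $\lambda'g=\lambda$. So over a point $z\in\Omega$ the map $g$
preserves the solution that decays as $x\to0$. By \eqref{eq:lev} it is
bounded as $x\to0$ and induces the identity on $L_z$.

Lemma~\ref{th:remove}, applied to $\rho_Rg$, now shows that $g$ is locally
in $H$. Since $\Box g=0$ and the plane $\zeta=0$ has zero capacity, $|g|$
is weakly subharmonic on all of $\bbR^4$. Hence $|g|^2\le2$. Together with
$|\det g|=1$ this makes $g$ unitary. Finally
$2|\nabla g|^2=\Delta|g|^2=0$.
\end{proof}

\section{Zero modes}\label{sec:modes}
\subsection{Green's operators}
Let $G=G_\sigma$ be the inverse of $\Box:H_\sigma\to H_\sigma^*$. By
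Kato's inequality its kernel is dominated by the circle average of the
scalar Green's function of $\bbR^4$. That is,
\begin{equation}\label{eq:kato}
 |G_\sigma(X,Y)|\le G^0(X,Y)=\frac1{\pi xy\sinh d}.
\end{equation}

\begin{lemma}\label{th:green}
If $\sigma\ge m$ then $G_\sigma=e^{-(\sigma-m)d}\,G^0P$.
\end{lemma}
\begin{proof}
Put $\Psi=\sigma-i\Phi$. In terms of the hyperbolic metric,
$4x^3\Box(u/x)=(d_A^*d_A-1+\Psi^2)u$. Take polar coordinates about $Y$,
and put $u=v/\sinh r$. By the Bogomolny equation, one of the two
Cauchy--Riemann operators $\db_S$ on the geodesic spheres commutes with
$\nabla_r+\Psi$, and
\[ \sinh r\,(d_A^*d_A-1+\Psi^2)u=
 -(\nabla_r-\Psi)(\nabla_r+\Psi)v+\frac2{\sinh^2r}\,\db_S^*\db_Sv . \]
The section $v=e^{-(\sigma-m)r}P(\cdot,Y)e$ is killed by $\nabla_r+\Psi$.
So is $\db_Sv$, which tends to zero as $r\to0$ and therefore vanishes.
Hence the stated kernel is a fundamental solution.

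It is dominated by $G^0$. So on a test section it differs from $G_\sigma$
by a harmonic section which is bounded and tends to zero at infinity. The
norm of the difference is a bounded subharmonic function off a plane in
$\bbR^4$. It extends across the plane, and so is zero.
\end{proof}

The following lemma is proved in Section~\ref{sec:infinity}.

\begin{lemma}\label{th:asym}
Let $u\in H_\sigma$ be harmonic outside a bounded set. There are
$\epsilon>0$ and a constant vector $a$ such that
\[ u=aN^{-1}+O_2(|X|^{-2-\epsilon}),\qquad
 \nabla u=a\,dN^{-1}+O_2(|X|^{-3-\epsilon}). \]
If $\sigma=\pm m$ then $a\in\bbC e_\pm$, and otherwise $a=0$.
\end{lemma}

\subsection{The Dirac operator}
For $u$ of weight $\sigma$ and $v$ of weight $\sigma+1$, and for pairs
$\chi=(\chi_1,\chi_2)$ of the same weights, put
\begin{align*}
 D(u,v)&=(D_1u-D_2^*v,\ D_2u+D_1^*v),\\
 D^*\chi&=(D_1^*\chi_1+D_2^*\chi_2,\ D_1\chi_2-D_2\chi_1).
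\end{align*}
Thus $D(u,0)=\db u$, and the second component of $D^*\chi$ is $\db\chi$.
Let $V_\sigma$ be the space of $L^2$ solutions of $D^*\chi=0$ on $x>0$,
with no boundary condition. Since $D^*D=\Box$, the orthogonal complement
of $V_\sigma$ is $D(H_\sigma\oplus H_{\sigma+1})$, and the projection onto
$V_\sigma$ is
\[ \Pi=1-DGD^* . \]
In particular, if $\db\eta=0$ then $\Pi\eta=\eta-\db v$ with $v\in H$.

Call $\chi\in V_\sigma$ \emph{tame} if $\chi=\Pi\eta$ for some
$\eta\in L^2$ with bounded support. Tame modes are dense.

\begin{lemma}\label{th:range}
(i) $V_\sigma=0$ if $\sigma\ge m$ or $\sigma\le-m-1$.

(ii) If $-m\le\sigma\le m-1$ then every element of $V_\sigma$ is tame.
\end{lemma}
\begin{proof}
Part (ii) is proved in Section~\ref{sec:infinity}. For (i), put
$I(x)=\int(|\chi_2|^2-|\chi_1|^2)\,d^2z$, so that
$\int|I|\,x\,dx<\infty$. The equation $D^*\chi=0$ and an integration by
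parts in $z$ give
\[ -\frac x2\frac{dI}{dx}=\int\bigl(\<(\sigma-i\Phi)\chi_1,\chi_1\>+
 \<(\sigma+1-i\Phi)\chi_2,\chi_2\>\bigr)\,d^2z . \]
If $\sigma\ge m$ the right side is at least $\int|\chi_2|^2d^2z$. Then $I$
is non-increasing, and so $I\ge0$. It follows that $x^2I$ is also
non-increasing, and integrability at $x=0$ forces $I=0$. Hence $\chi_2=0$,
and then $\chi_1=0$. If $\sigma\le-m-1$ apply the same argument to $-I$.
\end{proof}

\subsection{The discrete Nahm equations}
Let $-m\le\sigma<m$, and let $\chi=\eta-D(u,v)\in V_\sigma$ be tame. Then
$u,v\in H$ are harmonic outside a bounded set. Denote their coefficients
in Lemma~\ref{th:asym} by $a_-(\chi)$ and $a_+(\chi)$ respectively. Thus
$a_\pm\in\bbC e_\pm$, with $a_-=0$ unless $\sigma=-m$, and $a_+=0$ unless
$\sigma=m-1$.

We shall use the commutators
\begin{equation}\label{eq:comm}
 [\Box,z]=-D_1,\quad[\Box,\zeta]=-D_2,\quad
 [\Box,\bar z]=D_1^*,\quad[\Box,\bar\zeta]=D_2^* .
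\end{equation}
They show that the sections
\begin{align*}
 u_1&=zu+\bar\zeta v+G(\eta_1-z\Box u-\bar\zeta\Box v),\\
 u_2&=\zeta u-\bar zv+G(\eta_2-\zeta\Box u+\bar z\Box v)
\end{align*}
satisfy $\Box u_j=\chi_j$. They are locally in $H$. Lemma~\ref{th:asym}
gives
\begin{equation}\label{eq:model}
 u_1\sim\frac{za_-+\bar\zeta a_+}N,\qquad
 u_2\sim\frac{\zeta a_--\bar za_+}N,\qquad \chi_j\sim\frac{u_j}N .
\end{equation}
Here the errors are $O_2(|X|^{-1-\epsilon})$ in $u_j$,
$O_2(|X|^{-2-\epsilon})$ in $\nabla u_j$, and $O_2(|X|^{-3-\epsilon})$ in
$\chi_j$. In particular $\chi$ determines $a_\pm$.

Pair $\rho_Ru_j$ with $\Box G\varphi$ for a test section $\varphi$, and
integrate by parts. The terms involving $d\rho_R$ are $O(R^{-1})$, so
$u_j$ is the integral $G\chi_j$. Now $\int y|\chi|^2<\infty$, and the mean
of $y$ over the sphere of radius $d$ about $X$ is $xd/\sinh d$. So
\eqref{eq:kato} and the Cauchy--Schwarz inequality give
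\begin{equation}\label{eq:ubound}
 |u_j|\le Cx^{-1/2}.
\end{equation}

Define
\begin{align*}
 \beta\chi&=z\chi+D(u_1,0), & \beta^\dagger\chi&=\bar z\chi-D(0,u_2),\\
 \gamma\chi&=\zeta\chi+D(u_2,0), &
 \gamma^\dagger\chi&=\bar\zeta\chi+D(0,u_1).
\end{align*}

\begin{prop}\label{th:nahm}
Let $-m\le\sigma<m$, and let $\chi\in V_\sigma$ be tame. Then $\beta\chi$
and $\beta^\dagger\chi$ lie in $V_\sigma$, while
$\gamma\chi\in V_{\sigma+1}$ and $\gamma^\dagger\chi\in V_{\sigma-1}$. On
tame modes, $\beta^\dagger$ and $\gamma^\dagger$ are formal adjoints of
$\beta$ and $\gamma$. Moreover
\begin{gather}
 \|\beta\chi\|^2+\|\gamma\chi\|^2-\|\beta^\dagger\chi\|^2
 -\|\gamma^\dagger\chi\|^2=\frac\pi2\bigl(|a_-|^2-|a_+|^2\bigr),
 \label{eq:real}\\
 \<\beta\chi,\gamma^\dagger\xi\>=\<\gamma\chi,\beta^\dagger\xi\>
 \quad\text{for all tame }\xi\in V_{\sigma+1}.\label{eq:complex}
\end{gather}
If $\sigma\le m-1$ then $\beta$ and $\gamma$ are bounded on $V_\sigma$.
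\end{prop}
\begin{proof}
We have
\begin{align*}
 D^*(z\chi)&=(-\chi_1,0), & D^*(\bar z\chi)&=(0,\chi_2),\\
 D^*(\zeta\chi)&=(-\chi_2,0), & D^*(\bar\zeta\chi)&=(0,-\chi_1),
\end{align*}
so all four expressions are killed by $D^*$. When \eqref{eq:model} is
substituted into any of them, the leading terms cancel. So they are
$O_2(|X|^{-2-\epsilon})$ and lie in $L^2$.

A zero mode $\xi$ is orthogonal to $D(\rho_Ru_1,0)$, and
$\|u_1\,d\rho_R\|$ is bounded. Hence
\[ \<\beta\chi,\xi\>=\lim_{R\to\infty}\<\rho_Rz\chi,\xi\>, \]
and similarly for the other three operators. This gives the adjoint
relations. If $\sigma\le m-1$ then $\beta$ and $\gamma$ are everywhere
defined, by Lemma~\ref{th:range}, and have densely defined adjoints. So
they are bounded.

Put
\begin{equation}\label{eq:ST}
 S=\bar z\chi_1+\bar\zeta\chi_2\sim a_-/N,\qquad
 T=z\chi_2-\zeta\chi_1\sim-a_+/N,
\end{equation}
so that $D^*(\rho_R\chi)=\rho_R'(-S,T)$. Take $\xi=\beta\chi$ in the limit
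above and integrate by parts, and do the same for the other operators. Up
to terms that tend to zero as $R\to\infty$, we find
\begin{align*}
 \|\beta\chi\|^2&=\<\rho_R|z|^2\chi,\chi\>-\<\rho_R\chi_1,u_1\>
   -\<\rho_R'S,\bar zu_1\>,\\
 \|\gamma\chi\|^2&=\<\rho_R|\zeta|^2\chi,\chi\>-\<\rho_R\chi_2,u_2\>
   -\<\rho_R'S,\bar\zeta u_2\>,\\
 \|\beta^\dagger\chi\|^2&=\<\rho_R|z|^2\chi,\chi\>-\<\rho_R\chi_2,u_2\>
   -\<\rho_R'T,zu_2\>,\\
 \|\gamma^\dagger\chi\|^2&=\<\rho_R|\zeta|^2\chi,\chi\>
   -\<\rho_R\chi_1,u_1\>+\<\rho_R'T,\zeta u_1\>.
\end{align*}
Since $\bar zu_1+\bar\zeta u_2\sim a_-$ and $zu_2-\zeta u_1\sim-a_+$,
equation \eqref{eq:real} follows from \eqref{eq:flux}.

In the same way, the difference of the two sides of \eqref{eq:complex} is
the limit of $\<\rho_R'T,\bar zG\xi_1+\bar\zeta G\xi_2\>$. This limit is
zero because $a_-(\xi)=0$.
\end{proof}

\subsection{Boundary values}
Let $-m\le\sigma<m$, and let $u$ be a section of weight $\sigma$ with
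$D_2u\in L^2$. Put $n(z)^2=\int|D_2u|^2x\,dx$. On a vertical segment
$0<x\le x_0$ to which \eqref{eq:lev} applies, write
\[ u=c_+x^{\sigma-m}s_++c_-x^{\sigma+m}s_- . \]
Then $|\partial_xc_\pm|\le Cx^{\pm m-\sigma}|D_2u|$, and so
\[ |c_+(x)-c_+(0)|\le Cx^{m-\sigma}n(z),\qquad
 x^{\sigma+m}|c_-(x)-c_-(x_0)|\le Cn(z)\sqrt{\log(x_0/x)} . \]
It follows that the \emph{boundary value}
\[ \bv u=\lim_{x\to0}x^{m-\sigma}u \]
exists as a section of $L$, almost everywhere and in
$L^2_{\rm loc}(\Omega-\{\infty\})$. It also follows that
\begin{align}
 |\bv u|&\le Cx_0^{m-\sigma}\bigl(|u(z,x_0)|+n(z)\bigr),\label{eq:bv1}\\
 |u(z,x)|&\le C\bigl(|u(z,x_0)|+n(z)\sqrt{1+\log(x_0/x)}\bigr)
 \quad\text{where }\bv u=0 .\label{eq:bv2}
\end{align}
For $|z|\ge R_0$ these hold for every $x_0$, with uniform constants. By
\eqref{eq:bv1} and the density of test sections, $\bv u=0$ whenever $u$ is
locally in $H$.

\section{Holomorphic curve}\label{sec:curve}
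\subsection{Positive definite}
Let $m-1\le\tau<m$, and put $\alpha=m-\tau\in(0,1]$. By
Lemma~\ref{th:range} we have $V_{\tau+1}=0$, and by Lemma~\ref{th:green}
the operator $G_{\tau+1}$ is explicit.

\begin{lemma}\label{th:double}
Let $\varphi$ be a continuous section of weight $\tau+1$ with compact
support in $\bbH^3$. If $\alpha=1$ suppose also that
$\int P(\infty,Y)\varphi(Y)=0$. Then $p=G\varphi$ lies in $L^2$, and
\[ \|\Pi(0,p)\|^2=\iint\<K(X,Y)\varphi(Y),\varphi(X)\>,\qquad
 \Bigl|K-\frac2\pi e^{-(1-\alpha)d}P\Bigr|\le\frac C{\sinh d}. \]
\end{lemma}
\begin{proof}
The coefficient $a$ of $p$ in Lemma~\ref{th:asym} is zero. This is
automatic if $\alpha<1$. If $\alpha=1$ then Lemma~\ref{th:green} gives
$a=\frac2\pi\int P(\infty,Y)\varphi(Y)$. Hence $p\in L^2$, and $Zp\in H$
for each $Z\in\{z,\bar z,\zeta,\bar\zeta\}$.

For any $\eta\in L^2$ we have
$\|\Pi\eta\|^2=\|\eta\|^2-\<GD^*\eta,D^*\eta\>$. Apply this to $(0,p)$ and
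to $(p,0)$, and add. We have $\Pi(p,0)\in V_{\tau+1}=0$. By
\eqref{eq:comm}, the four components of $D^*(0,p)$ and $D^*(p,0)$ are, up
to sign, the four sections $\Box(Zp)-Z\varphi$. Therefore
\[ \|\Pi(0,p)\|^2=2\|p\|^2-\sum_Z\bigl(\<\Box Zp,Zp\>
 -2\re\<Zp,Z\varphi\>+\<GZ\varphi,Z\varphi\>\bigr). \]
Integration by parts gives
$\sum_Z\<\Box Zp,Zp\>=2\|p\|^2+2\re\<N\varphi,p\>$. So the right side is
$2\re\<N\varphi,G\varphi\>-\sum_Z\<GZ\varphi,Z\varphi\>$. This is the form
with kernel
\[ K=(|z-w|^2+x^2+y^2)G_{\tau+1}-xy(G_\tau+G_{\tau+2}). \]
Since $|z-w|^2+x^2+y^2=2xy\cosh d$, the estimate follows from
Lemma~\ref{th:green} and \eqref{eq:kato}.
\end{proof}

We now push the source $\varphi$ to the boundary. Call a continuous
section $h$ of $L$ \emph{admissible} if it has compact support in
$\Omega-\{\infty\}$ and, in the case $\alpha=1$, satisfies
$\int\<h,\psi_\infty\>\,d^2z=0$. Extend $h$ by parallel transport up
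vertical lines, and put
\[ \varphi_\epsilon=x^{\alpha-2}\kappa_\epsilon(x)\,h, \]
where $\kappa_\epsilon\ge0$ is continuous, is supported in
$[\epsilon,2\epsilon]$, and has $\int\kappa_\epsilon\,dx=1$.

If $\alpha=1$ then $\int P(\infty,Y)\varphi_\epsilon(Y)\to0$ as
$\epsilon\to0$. We make this integral exactly zero by subtracting a
multiple $o(1)$ of the source built from one fixed non-admissible section.
This correction does not affect any of the limits below.

\begin{prop}\label{th:gram}
For admissible $h$ the limit
$\bq(h)=\lim_{\epsilon\to0}\Pi(0,G\varphi_\epsilon)$ exists in $V_\tau$,
and
\begin{equation}\label{eq:gram}
 \<\bq(h_1),\bq(h_2)\>=\frac2\pi\iint
 \frac{\<\psi(z,w)h_1(w),h_2(z)\>}{|z-w|^{2-2\alpha}}\,d^2w\,d^2z .
\end{equation}
\end{prop}
\begin{proof}
Polarise Lemma~\ref{th:double}. The inner product of two of the
approximating vectors is an average over small heights $x$ and $y$ of
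\[ (xy)^{\alpha-1}\iint\<K(X,Y)h_1(Y),h_2(X)\>\,d^2w\,d^2z . \]
We have $e^{-d}/xy\le|z-w|^{-2}$, with equality in the limit $x,y\to0$,
and $P(X,Y)\to\psi(z,w)$. By dominated convergence the main term of $K$
tends to the right side of \eqref{eq:gram}.

For the error term we use
\[ 2xy\sinh d=\bigl(|z-w|^2+(x-y)^2\bigr)^{1/2}
 \bigl(|z-w|^2+(x+y)^2\bigr)^{1/2}. \]
This shows that its contribution is $O((xy)^\alpha|\log(x+y)|)$, which
tends to zero. The inner products thus converge as the two parameters tend
to zero independently, so the vectors form a Cauchy family.
\end{proof}

Take $\alpha<1$ in \eqref{eq:gram} and let $\alpha\to1$. We conclude that
$\psi$ is a positive semi-definite kernel. It is therefore the reproducing
kernel of a Hilbert space of holomorphic sections of $L$. Let $\cH$ be the
dual of this space. Since $\psi(z,z)=1$, evaluation at $z$ embeds $L_z^*$
isometrically in $\cH$, and we define $q(z)$ to be its image.

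The map $q$ is holomorphic and its image spans a dense subspace. It
identifies $L^*$ with $q^*\cO(-1)$ as a Hermitian holomorphic bundle, and
$\psi(z,w)$ with the inner product between the lines $q(z)$ and $q(w)$.
This proves parts (i) and (ii) of Theorem~\ref{th:curve}. It also shows
that $q$, up to unitary equivalence, is the same datum as the pair
$(L,\psi)$.

\subsection{The top of the chain}
From now on let $\tau$ be the element of $-m+\bbZ$ that lies in $[m-1,m)$.
The chain
\[ V_{-m}\xrightarrow{\ \gamma\ }V_{-m+1}\xrightarrow{\ \gamma\ }\cdots
 \xrightarrow{\ \gamma\ }V_\tau \]
has $\lceil2m\rceil$ terms, and $\alpha=1$ exactly when $2m\in\bbZ$.

For $\chi\in V_\tau$ put
\[ u_\chi=-\zeta^{-1}G\chi_2,\qquad \hat\chi=\bv u_\chi . \]
If $\chi$ is tame then $\gamma\chi=0$, which says that $\db u_\chi=\chi$,
and \eqref{eq:ubound} gives $|u_\chi|\le Cx^{-3/2}$. This covers all modes
when $\alpha=1$.

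Suppose that $\alpha<1$. The mean of $y^2$ over spheres about $X$ is
$x^2$, so Lemma~\ref{th:green} bounds the $L^2$ norm of
$G_{\tau+1}(X,\cdot)$ independently of $X$. Hence
$|u_\chi|\le C\|\chi\|/x$, and $\db u_\chi=\chi$ for all $\chi$ by
density.

In either case $u_\chi$ is the only primitive of $\chi$ that is
$o_2(|X|^{-\alpha})$ on the cone $|z|\le x$. To see this, note that two
such primitives differ by $x^\tau(f_1s+f_2t)$ with $f_1$ and $f_2$ entire.
Wedging with $x^ms$ shows that the mean square of $f_2$ over large discs
tends to zero, so $f_2=0$. Then $f_1=0$ in the same way, by
\eqref{eq:frames}. We shall use this uniqueness together with the fact
that elements of $H$ are $o_2(|X|^{-1})$, by Hardy's inequality.

\begin{lemma}\label{th:top}
Let $\chi\in V_\tau$.

(i) $\<\chi,\bq(h)\>=-\int\<\hat\chi,h\>\,d^2z$ for admissible $h$.

(ii) If $\alpha=1$, the mean square of $\hat\chi$ over $R<|z|<2R$ tends to
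zero as $R\to\infty$.

(iii) If $\hat\chi=0$ then $\chi=0$. The vectors $\bq(h)$ are dense in
$V_\tau$.

(iv) If $\chi$ is tame then
$\widehat{\beta\chi}=z\hat\chi-\psi(z,\infty)a_+(\chi)$.

(v) If $\alpha<1$, the modes for which $\hat\chi$ has bounded support are
tame and are dense in $V_\tau$.
\end{lemma}
\begin{proof}
(i) We have
\[ \<\chi,\Pi(0,G\varphi_\epsilon)\>=\<G\chi_2,\varphi_\epsilon\>
 =-\iint\kappa_\epsilon\<x^\alpha u_\chi,h\>\,dx\,d^2z, \]
and we let $\epsilon\to0$.

(ii) Taking $x_0=R$ in \eqref{eq:bv1} gives
$|\hat\chi|\le C(R^{-1/2}+Rn(z))$. The integral of $n^2$ over $|z|>R$ is
$O(R^{-2})$, because $\chi=O_2(|X|^{-3})$.

(iii) The first assertion follows from the Vanishing Theorem
(Theorem~\ref{th:vanishing}) applied to $u_\chi$. Now let $\chi$ be
orthogonal to all the $\bq(h)$. By (i), either $\hat\chi=0$, or $\alpha=1$
and $\hat\chi$ is a multiple of $\psi_\infty$. Since $|\psi_\infty|\to1$
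at infinity, (ii) shows that the multiple is zero.

(iv) A primitive of $\beta\chi$ is
\[ zu_\chi+u_1=\zeta^{-1}(\zeta u_1-zu_2)
 =x^{-1}\bigl(a_++O_2(|X|^{-\epsilon})\bigr). \]
If $a_+\ne0$ then $\tau=m-1$, and $x^{-1}P(X,\infty)a_+$ is a holomorphic
section of weight $\tau$. By uniqueness,
$u_{\beta\chi}=zu_\chi+u_1-x^{-1}P(X,\infty)a_+$. Now take boundary
values, using $\bv u_1=0$.

(v) Suppose that $\hat\chi$ has bounded support, and take $R$ large. By
\eqref{eq:bv2} the section $u_\chi$ is square integrable on the support of
$d\rho_R$. Theorem~\ref{th:vanishing} applies to $(1-\rho_R)u_\chi$ and
gives $\chi=\Pi\db(\rho_Ru_\chi)$. So $\chi$ is tame.

For density, let $\chi$ be any tame mode. The $\theta$-component of
$\nabla u_2$ has norm at least $(1-\alpha)|u_2|/x$, so
$u_\chi=O_2(|X|^{-2})$. Hence the modes
$\chi_R=\Pi\db(\rho_Ru_\chi)$ tend to $\chi$. We have
$\chi_R=\db(\rho_Ru_\chi-v)$ with $v\in H$, so uniqueness gives
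$\hat\chi_R=\rho_R\hat\chi$.
\end{proof}

\subsection{The bottom of the chain}
The next lemma shows that the scattering map is the defect in
\eqref{eq:real} at $\sigma=-m$.

\begin{lemma}\label{th:bottom}
There is a vector $J\in V_{-m}$ such that
$|\<\chi,J\>|=\frac\pi2|a_-(\chi)|$ for all tame $\chi\in V_{-m}$, and
such that $\gamma^{\tau+m}J\in V_\tau$ has boundary value $-b$.
\end{lemma}
\begin{proof}
Let $\kappa$ be a smooth function of $|z|/x$, equal to $1$ for $|z|\ge x$
and to $0$ for $|z|\le x/2$. Put
\[ t_0=(1-\rho_{3R_0})(t-\kappa fs). \]
By \eqref{eq:frames}, the section $x^{-m}t_0$ is bounded and tends to
$e_-$ at infinity. For $\sigma=-m,\dots,\tau$, regard $x^\sigma t_0$ as a
section of weight $\sigma$, and put $\eta_\sigma=\db(x^\sigma t_0)$.

The form $\eta_\sigma$ is bounded. Outside a bounded set it equals
$-x^\sigma fs\,\db\kappa$, which is $O(|X|^{-2-m+\sigma})$. So
$\eta_\sigma\in L^2$. Also $\eta_{\sigma+1}=\zeta\eta_\sigma$. Put
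$J=\Pi\eta_{-m}$.

By Lemma~\ref{th:remove}, $x^{-m}t_0$ is locally in $H$. So for tame
$\chi$, equations \eqref{eq:ST} and \eqref{eq:flux} give
\[ \<\chi,J\>=-\lim_{R\to\infty}\<\chi,x^{-m}t_0\,\db\rho_R\>
 =-\lim_{R\to\infty}\<\rho_R'S,x^{-m}t_0\>=\frac\pi2\<a_-,e_-\>. \]

Next let $\sigma<\tau$, and let $\xi\in V_{\sigma+1}$ be tame. Then
\[ \<\gamma\Pi\eta_\sigma,\xi\>=\<\eta_\sigma,\gamma^\dagger\xi\>
 =\<\eta_{\sigma+1},\xi\>
 +\lim_{R\to\infty}\<\rho_R\eta_\sigma,D(0,G\xi_1)\>. \]
The limit is zero, since $\db\eta_\sigma=0$ and $\|G\xi_1\,d\rho_R\|$ is
bounded. Hence $\gamma^{\tau+m}J=\Pi\eta_\tau$.

Finally, $\Pi\eta_\tau=\db(x^\tau(t_0-t)-v)$ with $v\in H$. Outside a
bounded set we have $x^\tau(t_0-t)=-\kappa fx^\tau s$, which is
$O(|X|^{-1-\alpha})$ on the cone $|z|\le x$. So this primitive is the
distinguished one. Its boundary value is $-\lambda(t)=-b$.
\end{proof}

\subsection{Completion of proof}
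We now prove Theorem~\ref{th:rat} and part (iii) of
Theorem~\ref{th:curve}. Take two monopoles with $L=L'$ and $\psi=\psi'$.

By \eqref{eq:gram} and Lemma~\ref{th:top}(iii), the assignment
$\bq(h)\mapsto\bq'(h)$ extends to a unitary map $U:V_\tau\to V_\tau'$. By
parts (i) and (ii) of the same lemma,
\begin{equation}\label{eq:U}
 \widehat{U\chi}=\hat\chi .
\end{equation}

We claim that for $\sigma=\tau,\tau-1,\dots,-m$ there are unitary maps
$U:V_\sigma\to V_\sigma'$, and dense subspaces $\cD_\sigma$ and
$\cD_\sigma'=U\cD_\sigma$ of tame modes, such that
\begin{equation}\label{eq:induct}
 U\beta=\beta'U,\qquad U\gamma=\gamma'U,\qquad a_+=a_+'U
 \qquad\text{on }\cD_\sigma .
\end{equation}

At the top, $\gamma=0$. If $\alpha<1$, let $\cD_\tau$ consist of the modes
for which $\hat\chi$ has bounded support. Then $a_+=0$, and
\eqref{eq:induct} follows from \eqref{eq:U} and
Lemma~\ref{th:top}(iii)--(v).

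If $\alpha=1$, let $\cD_\tau=V_\tau$. By \eqref{eq:U} and
Lemma~\ref{th:top}(iv), the boundary value of $U\beta\chi-\beta'U\chi$ is
\[ \psi(z,\infty)\bigl(a_+'(U\chi)-a_+(\chi)\bigr). \]
This vanishes by Lemma~\ref{th:top}(ii), and again \eqref{eq:induct}
follows.

Suppose that \eqref{eq:induct} holds at $\sigma$. Taking adjoints gives
$U\beta^\dagger=\beta'^\dagger U$ on $\cD_\sigma$. If $\sigma>-m$ then
$a_-=0$, and \eqref{eq:real} gives
\[ \|\gamma^\dagger\xi\|=\|\gamma'^\dagger U\xi\|
 \qquad\text{for }\xi\in\cD_\sigma . \]
By Corollary~\ref{th:inj} the map $\gamma:V_{\sigma-1}\to V_\sigma$ is
injective, so $\gamma^\dagger\cD_\sigma$ is dense in $V_{\sigma-1}$. The
same holds for the second monopole. Thus
$\gamma^\dagger\xi\mapsto\gamma'^\dagger U\xi$ extends to a unitary map
$U:V_{\sigma-1}\to V'_{\sigma-1}$.

Taking adjoints gives $U\gamma=\gamma'U$, and then \eqref{eq:complex}
gives $U\beta=\beta'U$. On $V_{\sigma-1}$ all modes are tame and $a_+=0$.
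So we may take $\cD_{\sigma-1}=V_{\sigma-1}$, and the claim is proved.

At $\sigma=-m$ we have $\gamma^\dagger=0$, because $V_{-m-1}=0$. Now
\eqref{eq:real} gives $|a_-(\chi)|=|a_-'(U\chi)|$ on $\cD_{-m}$. By
Lemma~\ref{th:bottom}, $UJ=cJ'$ for a constant $c$ of modulus one. Apply
$\gamma^{\tau+m}$, and use \eqref{eq:U} and Lemma~\ref{th:bottom} again.
We obtain
\[ b=cb'. \]

This proves Theorem~\ref{th:rat}. The initial data are the Hilbert space
defined by \eqref{eq:gram} and the operator in Lemma~\ref{th:top}(iv), and
the recursion is given by \eqref{eq:real} and \eqref{eq:complex}.
Proposition~\ref{th:KH} now gives an isomorphism $g$ of the two monopoles
which is the identity on $L$. Dividing $g$ by a square root of its
determinant gives an $SU(2)$ gauge transformation, and
Theorem~\ref{th:curve} is proved. \qed

\section{Hyperbolic three-manifolds}\label{sec:manifolds}
\emph{Proof of Theorem~\ref{th:holo}.}
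In a local holomorphic frame $\ell$ of $L$, write
$\psi(z,w)=k(z,w)\,\ell(z)\<\,\cdot\,,\ell(w)\>$. The function $k$ is
holomorphic in $z$ and antiholomorphic in $w$, so it is determined by its
restriction $k(z,z)=|\ell(z)|^{-2}$ to the diagonal. Thus $(L,A_\infty)$
determines $\psi$ near the diagonal.

(i) If the boundary curvatures agree on a disc, then the boundary
connections are isomorphic there. So $q$ and $q'$ differ over the disc by
a unitary map between the closed spans of its two images. As $\Omega$ is
connected and the maps are holomorphic, these spans are $\cH$ and $\cH'$,
and the relation holds on all of $\Omega$. Now apply
Theorem~\ref{th:curve}(iii).

(ii) The group $\Gamma$ acts on $L$ and preserves $\psi$. So it acts
unitarily on $\cH$, and $q$ is equivariant. An equivariant unitary
equivalence of $q$ with $q'$ gives an equivariant identification of
$(L,\psi)$ with $(L',\psi')$. We then have an isomorphism $g$ of the
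lifted monopoles which has constant determinant and is the identity on
$L$.

Every $\Gamma$-translate of $g$ has the same determinant and is also the
identity on $L$. So it agrees with $g$ on the boundary, and hence
everywhere, since both are parallel. Therefore $g$ descends to $M$.

(iii) For a handlebody the map $\pi_1(\partial M)\to\pi_1(M)$ is onto, so
$\Omega$ is connected. An isomorphism of the boundary connections lifts to
an equivariant identification $L=L'$. Under it $\psi=\psi'$ near the
diagonal, and hence on all of $\Omega\times\Omega$. The argument of (ii)
applies. \qed

\subsection{An example}
We describe two monopoles of mass $1/2$ whose limit set is the unit
circle. The first is reducible. Its Higgs field has eigenvalues
$\pm i(\frac12-\omega)$, where $\omega$ is the harmonic measure of the
unit disc. On either side of the circle,
\[ |\Phi|=\tfrac12-x^2(|z|^2-1)^{-2}+o(x^2). \]

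The second comes from the 't~Hooft ansatz (see \cite{BCS}) with potential
\[ \varrho=1+\frac1{2\pi}\int_0^{2\pi}
 \frac{d\vartheta}{|z-e^{i\vartheta}|^2+x^2}. \]
Here $|\Phi|=\frac12|d\log(x\varrho)|$ in the hyperbolic metric. This is
at most $\frac12$, because $x\varrho$ is a positive superposition of
functions whose logarithms have unit gradient. Since $\varrho$ is harmonic
on $\bbR^4$ away from the circle, expansion in $x$ gives
\[ |\Phi|=\tfrac12-x^2\,\partial_z\partial_{\bar z}
 \log\Bigl(1+\frac1{\bigl||z|^2-1\bigr|}\Bigr)+o(x^2). \]

By the Bogomolny equation, the coefficient of $-x^2$ is the boundary
curvature, up to a fixed constant. For $|z|>1$ the two coefficients are
equal. At $z=0$ they are $1$ and $\frac12$. So these inequivalent
monopoles have the same boundary value outside the unit disc. Thus one
component of $\Omega$ need not determine the monopole, and
Theorem~\ref{th:holo}(i) would fail if $\Lambda$ were allowed to be a
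closed disc.

\section{The Vanishing Theorem}\label{sec:vanishing}
The recursion of Section~\ref{sec:curve} would break down if some zero
modes could not be seen from $\Omega$. The following theorem rules this
out. It is here, through Lemma~\ref{th:remove}, that we need $\Lambda$ to
have measure zero.

\begin{thm}[Vanishing Theorem]\label{th:vanishing}
Let $-m\le\sigma<m$, and let $u$ be a smooth section of weight $\sigma$
with
\[ \db u\in L^2,\qquad |u|\le C(x^{-1}+x^{-2}),\qquad \bv u=0 . \]
Then $\Pi\db u=0$.
\end{thm}

\begin{cor}\label{th:inj}
The map $\gamma:V_\sigma\to V_{\sigma+1}$ is injective for
$-m\le\sigma<m-1$.
\end{cor}
\begin{proof}
If $\gamma\chi=0$ then $\chi=\db u$ with $u=-u_2/\zeta$, and
$|u|\le Cx^{-3/2}$ by \eqref{eq:ubound}. The section $u_2$ has weight
$\sigma+1<m$ and is locally in $H$, so $\bv u=-\bv u_2=0$. The theorem
gives $\chi=\Pi\db u=0$.
\end{proof}

The proof of the theorem has two steps. We first show that a condition on
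almost every vertical line puts $u$ locally in $H$. We then cut $u$ off at
infinity.

\subsection{Removal of the limit set}
For $\ell>0$ put $\theta_\ell=\vartheta(-\log x/\ell)$, where $\vartheta$
is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then
$|\Delta\theta_\ell|\le C(\ell x)^{-2}$ on $\bbR^4$, and
$\|d\theta_\ell\|\to0$ over bounded sets as $\ell\to\infty$.

The next lemma uses only the equation $\sum[D_j,D_j^*]=0$. So it applies
to $\Hom(E,E')$ as well as to $E$.

\begin{lemma}\label{th:remove}
Let $u$ be a smooth section of weight $\sigma$ with bounded support.
Suppose that $\db u\in L^2$, that $|u|\le Cx^{-k}$ for some $k$, and that
for almost every $z$
\[ \log(1+|u(z,x)|)=o(|\log x|)\qquad\text{as }x\to0 . \]
Then $u\in H_\sigma$.
\end{lemma}
\begin{proof}
Write $(z_1,z_2)=(z,\zeta)$ and $\partial u=(\nabla_{z_1}u,\nabla_{z_2}u)$.
For $M>0$ put $\Theta(y)=M\log(1+y/M)$, so that
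\[ 0<\Theta'\le1,\qquad \Theta''<0,\qquad
 \Theta'+y\Theta''=(\Theta')^2 . \]
We evaluate $\Theta$ and its derivatives at $y=|u|^2$. Put
\[ p_j=\<\nabla_{z_j}u,u\>,\qquad r_j=\<u,\nabla_{\bar z_j}u\>, \]
so that $\partial_{z_j}|u|^2=p_j+r_j$. Define
\[ Y_j=\Theta'(p_j-r_j)=\partial_{z_j}\Theta-2\Theta'r_j . \]
Since $\sum[\nabla_{z_j},\nabla_{\bar z_j}]=0$, the second derivatives of
$u$ drop out of the real part of the divergence. We get
\begin{align*}
 \re\sum_j\partial_{\bar z_j}Y_j
 &=\Theta'\bigl(|\partial u|^2-|\db u|^2\bigr)
   +\Theta''\bigl(|p|^2-|r|^2\bigr)\\
 &\ge(\Theta')^2|\partial u|^2-|\db u|^2 .
\end{align*}
Multiply by $\theta_\ell$ and integrate. As
$|\Theta'r|\le\sqrt M\,|\db u|$, we find
\[ \int\theta_\ell(\Theta')^2|\partial u|^2\le\|\db u\|^2
 +C\sqrt M\,\|d\theta_\ell\|\,\|\db u\|
 +\frac C{\ell^2}\int\!\!\int_\ell^{2\ell}\Theta(z,e^{-\nu})\,d\nu\,d^2z . \]
By hypothesis $\Theta(z,e^{-\nu})$ is $O(\nu)$ uniformly in $z$, and is
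$o(\nu)$ for almost every $z$. So the last term tends to zero as
$\ell\to\infty$, by dominated convergence. Let $\ell\to\infty$ and then
$M\to\infty$. We obtain $\|\partial u\|\le\|\db u\|$, and so
$\nabla u\in L^2$.

The sections $u_M=u(1+|u|^2/M)^{-1/2}$ are bounded, so
$\theta_\ell u_M\to u_M$ in the norm of $H$. Also $u_M\to u$ in this norm,
by dominated convergence. Hence $u\in H$.
\end{proof}

\subsection{Proof of the vanishing theorem}
For large $R$ we claim that
\[ \int_{R<|X|<2R}|u|^2\le CR^2 . \]
On the part where $x\ge R/2$ this follows from $|u|\le C/R$. On the rest
we have $|z|\ge R_0$, and \eqref{eq:bv2} with $x_0=R$ gives
\[ |u|^2\le C\bigl(R^{-2}+n(z)^2(1+\log(R/x))\bigr). \]
Integrating proves the claim, since $\int n^2d^2z\le\|\db u\|^2$.

Thus $\db(\rho_Ru)$ is bounded in $L^2$, and it converges weakly to
$\db u$. By \eqref{eq:bv2} we have $|u(z,x)|=O(|\log x|^{1/2})$ for almost
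every $z\in\Omega$. Since $\Lambda$ has measure zero, this holds for
almost every $z\in\bbC$. Lemma~\ref{th:remove} gives $\rho_Ru\in H$, so
$\Pi\db(\rho_Ru)=0$. Letting $R\to\infty$ proves the theorem. \qed

\section{Behaviour at infinity}\label{sec:infinity}
It remains to prove Lemmas~\ref{th:asym} and \ref{th:range}(ii). Both are
local statements at the point $\infty\in\Omega$. We move this point to the
origin by the isometry $\tilde X=(\bar z,x)/N$.

The operators $\Box$ and $D^*$ are conformally covariant. A section $u$
becomes $\tilde u=Nu$, and this preserves $H_\sigma$ and harmonicity. A
zero mode $\chi$ becomes a solution $\tilde\chi$ of the same equation in
the new coordinates, with $|\tilde\chi|=|X|^3|\chi|$. Hence
\begin{equation}\label{eq:invert}
 \int|\chi|^2=\int|\tilde\chi|^2|\tilde X|^{-2}.
\end{equation}
By \eqref{eq:bc}, near the new origin we have $\nabla=\nabla^0+O(1)$,
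where $\nabla^0$ is the flat connection with $A=0$ and
$i\Phi=\diag(m,-m)$. Let $B_r$ be the half-ball $|\tilde X|<r$.

\subsection{Proof of Lemma~\ref{th:asym}}
The function $|\tilde u|$ is weakly subharmonic near the origin of
$\bbR^4$, so it is bounded there. Put
$I(r)=\int_{B_r}|\nabla^0\tilde u|^2$. Let $v$ be the
$\nabla^0$-harmonic section on $B_r$ such that $\tilde u-v$ lies in the
closure of the test sections on $B_r$. Test the equation for $\tilde u$
against $\tilde u-v$ and use the Poincar\'e inequality. This gives
\[ \int_{B_r}|\nabla^0(\tilde u-v)|^2\le C\bigl(r^4+r^2I(r)\bigr). \]

By separation of variables, $v$ is an orthogonal sum of homogeneous
solutions of degrees $|\sigma\mp m|+j$, for $j=0,1,2,\dots$. Choose
$\epsilon_0\in(0,1]$ no larger than any positive degree. Then for
$0<\delta<1$,
\[ I(\delta r)\le C\bigl(\delta^{2+2\epsilon_0}+r^2\bigr)I(r)+Cr^4 . \]
The usual iteration \cite[Ch.~III, Lemma~2.1]{Gia} gives
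$I(r)=O(r^{2+2\epsilon})$ for any $\epsilon<\epsilon_0$.

If $\sigma\ne\pm m$, the $e_\pm$ component of $\tilde u$ is bounded
pointwise by $C|\tilde X|\,|\nabla^0\tilde u|$, because of the $\theta$
derivative. If $\sigma=\pm m$, that component is an ordinary function on
$\bbR^4$, and the Poincar\'e inequality on dyadic balls gives it a limit
at the origin. So there is a vector $a$ of the stated form with
\[ \int_{B_r}\bigl(|\tilde u-a|^2+r^2|\nabla\tilde u|^2\bigr)
 =O(r^{4+2\epsilon}). \]
Inverting gives the lemma. \qed

\subsection{Proof of Lemma~\ref{th:range}(ii)}
Let $-m\le\sigma\le m-1$, and let $D_0^*$ be the operator $D^*$ for
$\nabla^0$. We first show that
\begin{equation}\label{eq:hardy}
 \bigl\||\tilde X|^{-1}\xi\bigr\|\le2\|D_0^*\xi\|
\end{equation}
whenever $\xi$ has bounded support and both $\xi$ and $D_0^*\xi$ lie in
$L^2$. For test sections this is Hardy's inequality, since
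$4\|D_0^*\xi\|^2=\|\nabla^0\xi\|^2$.

In general we may mollify in the boundary directions, which commutes with
$D_0^*$. Each of the four scalar components $F$ of $\xi$ then satisfies
\[ F\in L^2,\qquad (\partial_x-\nu/x)F\in L^2, \]
where $x$ is now the new height, and $\nu=\sigma\mp m$ or
$\nu=-\sigma-1\pm m$. The range of $\sigma$ ensures that $\nu\ge0$ or
$\nu\le-1$.

If $\nu\ge0$, integrate this equation down from a fixed small height. If
$\nu\le-1$, integrate it up from $x=0$. The homogeneous solution $x^\nu$
is then absent, because it is not in $L^2$. In both cases
\[ \int|F|^2d^2z=o(|\log x|). \]
Hence $\|\xi\,d\theta_\ell\|\to0$, and \eqref{eq:hardy} follows by
approximation.

Now let $\chi\in V_\sigma$. Apply \eqref{eq:hardy} to $\tilde\chi$, cut
off between $B_r$ and $B_{2r}$. The operator $D^*-D_0^*$ is bounded, so
for small $r$ its contribution can be absorbed on the left. By
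\eqref{eq:invert} we obtain
\[ \int_{|X|>1/r}|\chi|^2\le C\int_{1/2r<|X|<1/r}|\chi|^2 . \]
So the restriction map from $V_\sigma$ to $L^2(\{|X|<1/r\})$ is bounded
below. Its adjoint $\eta\mapsto\Pi\eta$ is therefore onto $V_\sigma$,
which says that every zero mode is tame. \qed

\end{document}
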